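# An elementary proof of the Keep–Switch theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist, Cuneo, Jakšić and Pillet proved that the Keep–Switch quantum instrument has an entropic pressure that is not twice differentiable, obeys a non-Gaussian central limit theorem, and violates the fluctuation–dissipation relation. We give a short, self-contained proof of their full theorem, with all its constants. It uses no large deviation theory, no complex analysis and none of the general theory of repeated measurements. The limit law comes from one linear recursion. The pressure comes from the norm of a $2\times2$ matrix and a comparison of two chords of a convex function.

## 1. The theorem

Fix $q_1,q_2\in(0,1)$ and put
$$
r_i=1-q_i,\qquad s=r_1+r_2,\qquad \gamma=\tfrac12\log\frac{q_1}{q_2},\qquad \eta=\tfrac12\log\frac{q_1q_2}{r_1r_2},
$$
$$
M_K=\begin{pmatrix}q_1&0\\0&q_2\end{pmatrix},\qquad
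M_S=\begin{pmatrix}0&r_1\\r_2&0\end{pmatrix},\qquad
\mathbf p=(p_1,p_2)=\frac{(r_2,r_1)}{s},\qquad \mathbf 1=\begin{pmatrix}1\\1\end{pmatrix}.
$$
The *Keep–Switch instrument* consists of the state $\rho=\operatorname{diag}(\mathbf p)$ and the maps $\Phi_\ell[X]=\operatorname{diag}\big(M_\ell(X_{11},X_{22})^\top\big)$, $\ell\in\{K,S\}$. It gives a word $\omega\in\{K,S\}^T$ the probability
$$
P(\omega)=\mathbf pM_{\omega_1}\cdots M_{\omega_T}\mathbf 1 .
$$
Let $\Theta$ reverse a word and exchange its letters $K$ and $S$. Set $\widehat P=P\circ\Theta$, and $\sigma_T=\log(P/\widehat P)$ on words of length $T$. The *entropy production rate* and the *entropic pressure* are
$$
\mathrm{ep}=\lim_{T\to\infty}\frac1T\,\mathbb E\,\sigma_T,\qquad
e(\alpha)=\lim_{T\to\infty}\frac1T\log\mathbb E\,\mathrm e^{-\alpha\sigma_T}.
$$
We will prove that these limits exist.

The general theory of [2, 3], summarized in [1, Theorem 1.6], has three hypotheses.

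- **(A)** $\rho>0$ and $(\Phi_K+\Phi_S)^*[\rho]=\rho$.
- **(B)** $P$ and $\widehat P$ are positive on the same words.
- **(C)** There are $C>0$ and $\tau\ge0$ such that, for all words $\omega,\nu$, some word $\zeta$ of length at most $\tau$ satisfies both $P(\omega\zeta\nu)\ge CP(\omega)P(\nu)$ and $\widehat P(\omega\zeta\nu)\ge C\widehat P(\omega)\widehat P(\nu)$.

A fully supported $P$ is *weak Gibbs* if there is a continuous function $F$ on $\{K,S\}^{\mathbb N}$ such that, uniformly in $\omega$,
$$
\log P(\omega_1\cdots\omega_T)=-\sum_{t=1}^{T}F(\omega_t\omega_{t+1}\cdots)+o(T).
$$

For linear response, write $q_i=\frac12-\varepsilon_i$ with $\varepsilon\in(-\frac12,\frac12)^2$, and show the dependence on $\varepsilon$ by a superscript. With $\nabla$ the gradient in $\varepsilon$, define
$$
J_T^\varepsilon=\int_0^1(\nabla\sigma_T)^{\lambda\varepsilon}\,d\lambda,\qquad
\bar J_T(\varepsilon)=\frac1T\,\mathbb E^\varepsilon J_T^\varepsilon,\qquad
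D_T=\frac1T\,\mathbb E^0\big[J_T^0(J_T^0)^\top\big].
$$
Let $L_T$ and $L_\infty$ be the Jacobian matrices at $0$ of $\bar J_T$ and of $\bar J=\lim_T\bar J_T$.

**Theorem** ([1, Theorem 2.10], with (vi) made precise as in [1, §3.6]). *In (i)–(v) assume $q_1\ne q_2$, and set*
$$
v_1=\frac{4r_1r_2}{s^3}\Big((q_1+q_2)\gamma^2+4(q_1-q_2)\gamma\eta+4(q_1r_2^2+q_2r_1^2)\eta^2\Big),\qquad
v_2=\frac{4r_1r_2\gamma^2}{(q_1+q_2)s}.
$$

**(i)** *(A), (B) and (C) hold, so the general theory applies.*

**(ii)** *$P$ is not weak Gibbs.*

**(iii)** $\mathrm{ep}=\big((r_2-r_1)\gamma+(r_1-4r_1r_2+r_2)\eta\big)/s>0$.

**(iv)** *The function $e$ is differentiable and strictly convex on $\mathbb R$, and real analytic off $\{0,1\}$. It is not twice differentiable at $0$ or $1$. Its one-sided second derivatives satisfy*
$$
e''(0+)-e''(0-)=e''(1-)-e''(1+)=v_2 .
$$

**(v)** *$(\sigma_T-T\,\mathrm{ep})/\sqrt T$ converges in law to the non-Gaussian variable $Z_1-|Z_2|$, where $Z_1,Z_2$ are independent centered normal variables with variances $v_1>0$ and $v_2>0$.*

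**(vi)** *Under $P^0$, the current $J_T^0$ is centered, and $J_T^0/\sqrt T$ converges in law to a centered Gaussian vector with covariance $D_\infty=D_T=4\,\mathbf 1\mathbf 1^\top$. The fluctuation–dissipation relation $L_T=\frac12D_T$ holds for every finite $T$. The limit $\bar J$ exists and is smooth, but*
$$
L_\infty=\begin{pmatrix}3&1\\1&3\end{pmatrix}\ne\tfrac12D_\infty .
$$

## 2. Previous work and what is new

The only proof of this theorem that I know is the original one [1, §§3.1–3.6]. The spin and rotational instruments of [1] are the subject of separate theorems and are not considered here.

From [1] I keep the hidden Markov chain and the hyperbolic cosine formula, rederived in §3. I also keep the test word for (ii) and the use of a transfer matrix. The remaining machinery is replaced as follows.

| Step | In [1] | Here |
|---|---|---|
| Formula for $e$ | Gärtner–Ellis theorem in $\mathbb R^3$, then two rounds of contraction principle, Varadhan's theorem and Legendre duality | The chord inequality (12) |
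| Mean, limit law and variances | Complex continuation, Bryc's theorem, a Cauchy estimate for the centering, and a $3\times3$ Hessian | The recursion (4), summed in three ways |
| $v_1>0$ | A determinant computation | A sum of two squares |
| (C) and $\mathrm{ep}>0$ | General irreducibility and ergodicity results from [2, 3] | A parity argument and Jensen's inequality |

The simplification lies mainly in the first two rows. The proof also gives an $O(\sqrt T)$ error term for $\log\mathbb E\,\mathrm e^{-\alpha\sigma_T}$ and the explicit formula (15) for $\bar J$. That formula proves the existence and differentiability of $\bar J$, which are left implicit in [1].

Decomposing sums along a Markov chain into martingales is a classical idea [4]. So is the characteristic function argument in §4 (see [5, Chapter VIII]), which I write out in full.

Some related results concern the norm of a single matrix product. Aoun [6, Example 4.2] gives an example with a non-Gaussian limit. Morris [7] gives explicit pressure formulas for generalized permutation matrices. Hautecœur [8] proves analyticity of matrix pressures at positive exponents, and uses the Keep–Switch example to show that it can fail at $0$. None of these results is used below.

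## 3. The hidden chain, and parts (i) and (ii)

Identify the indices $1,2$ with the spins $+1,-1$, so that $q_{-1}=q_2$, and likewise for $r$ and $p$. The matrix $M=M_K+M_S$ is stochastic and $\mathbf pM=\mathbf p$. Let $\xi_0,\xi_1,\dots$ be the corresponding stationary Markov chain.

Record $\omega_t=K$ if $\xi_t=\xi_{t-1}$, and $\omega_t=S$ otherwise. Expanding the matrix product shows that this record has law $P$. Each word of length $T$ comes from exactly two paths, $\pm(\xi_0,\dots,\xi_T)$. Let $n_K,n_S$ count its letters, and put
$$
U=n_K-n_S=\sum_{t=1}^T\xi_{t-1}\xi_t,\qquad
V=\sum_{t=1}^T\frac{\xi_{t-1}+\xi_t}2,\qquad
W=\sum_{t=1}^T(-1)^{t-1}\frac{\xi_{t-1}-\xi_t}2 .
$$
Thus $V=\sum_t\xi_t+O(1)$ and $W=\sum_t(-1)^t\xi_t+O(1)$. Implied constants may depend on the parameters, but not on $T$ or the path.

Set $q=\sqrt{q_1q_2}$, $r=\sqrt{r_1r_2}$ and $\beta=\frac12\log(r_2/r_1)$. Then
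$$
p_x=(r/s)\,\mathrm e^{\beta x},\qquad q_x=q\,\mathrm e^{\gamma x},\qquad r_x=r\,\mathrm e^{-\beta x}.
$$
So a step $x\to y$ has probability $\mathrm e^{\gamma(x+y)/2+\beta(y-x)/2}$ times $q$ if $x=y$, or times $r$ if $x\ne y$. Multiplying along a path and adding the opposite path gives
$$
P(\omega)=\frac{2r}s\,q^{n_K}r^{n_S}\cosh(\gamma V+\beta B),\qquad B=\tfrac12(\xi_0+\xi_T).\tag{1}
$$
This is unchanged when the path is reversed. Hence $\widehat P$ is simply $P$ with the letters exchanged. The substitution $\xi_t\mapsto(-1)^t\xi_t$ exchanges the letters and turns $V$ into $W$, so
$$
\widehat P(\omega)=\frac{2r}s\,r^{n_K}q^{n_S}\cosh(\gamma W+\beta B'),\qquad B'=\tfrac12\big(\xi_0+(-1)^T\xi_T\big).\tag{2}
$$

Exchanging $q_1$ and $q_2$ changes neither $P$ nor the formulas in (iii)–(v). When proving (ii)–(v) we therefore assume $q_1>q_2$, that is, $\gamma>0$. Since $\log\cosh x=|x|+O(1)$, we then have
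$$
\sigma_T=\eta U+\gamma|V|-\gamma|W|+O(1).\tag{3}
$$

**Proof of (i).** Condition (A) says that $\mathbf p>0$ and $\mathbf pM=\mathbf p$. Condition (B) follows from (1) and (2).

For (C), choose for each of $\omega$ and $\nu$ the more probable of its two paths. A word $\zeta$ joins these paths provided its number of $S$'s has the right parity. If also $|\zeta|\le2$, the joined path shows that
$$
P(\omega\zeta\nu)\ge\tfrac14\min(q_1,q_2,r_1,r_2)^2\,P(\omega)P(\nu).
$$
The same bound holds for $\widehat P$ provided the number of $K$'s in $\zeta$ has the right parity. One of the four words $\varnothing,K,S,KS$ meets both conditions. ∎

**Proof of (ii).** If $P$ were weak Gibbs, the ratio $P(K^nSK^n)/\big(P(K^nS)P(K^n)\big)$ would be $\mathrm e^{o(n)}$. But its numerator is at most $(q_1q_2)^n$, and its denominator is at least $p_1^2r_1q_1^{2n}$. So it decays exponentially. ∎

## 4. The mean and the limit law

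Put
$$
m=\mathbb E\,\xi_t=\frac{r_2-r_1}s,\qquad u=1-s+sm^2=1-\frac{4r_1r_2}s .
$$
Write $\mathbb E_{t-1}$ for expectation given $\xi_0,\dots,\xi_{t-1}$. Given $\xi_{t-1}=x$, the spin $\xi_t$ has mean $x(1-2r_x)=sm+(1-s)x$ and variance $4q_xr_x$. Thus
$$
\xi_t=sm+(1-s)\xi_{t-1}+d_t,\qquad \mathbb E_{t-1}d_t=0,\qquad \mathbb E_{t-1}d_t^2=4q_{\xi_{t-1}}r_{\xi_{t-1}},\tag{4}
$$
where $|d_t|\le2$. Multiply the recursion by $1$, by $(-1)^t$ and by $\xi_{t-1}$, and sum over $1\le t\le T$. Substituting the first result into the third, we get
$$
\begin{aligned}
V&=mT+\frac1s\sum_t d_t+O(1),\\
W&=\frac1{2-s}\sum_t(-1)^td_t+O(1),\\
U&=uT+\sum_t(m+\xi_{t-1})\,d_t+O(1).
\end{aligned}\tag{5}
$$
The terms of each sum are bounded and orthogonal. Hence, for all $q_1,q_2\in(0,1)$,
$$
\mathbb E(U-uT)^2+\mathbb E(V-mT)^2+\mathbb E\,W^2=O(T).\tag{6}
$$

Now let $q_1>q_2$, so that $m>0$. Chebyshev's inequality gives $\Pr(V<0)=O(1/T)$. Since $|V|\le T$, it follows that $\mathbb E(|V|-V)=O(1)$. Inserting (5) in (3) therefore yields
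$$
\sigma_T=(u\eta+m\gamma)T+X_T-|Y_T|+R_T,\qquad \mathbb E|R_T|=O(1),\tag{7}
$$
where
$$
X_T=\sum_tg(\xi_{t-1})\,d_t,\quad g(x)=\frac\gamma s+\eta(m+x),\qquad
Y_T=c\sum_t(-1)^td_t,\quad c=\frac\gamma{q_1+q_2}.
$$

**The formula in (iii).** We have $\mathbb EX_T=0$ and $\mathbb E|Y_T|=O(\sqrt T)$. So (7) gives $\mathrm{ep}=u\eta+m\gamma$, which is the stated formula. Positivity is proved at the end of §5.

**Proof of (v).** Fix $\lambda,\mu\in\mathbb R$ and write $\lambda X_T+\mu Y_T=\sum_t\Delta_t$, where
$$
\Delta_t=\big(\lambda g(\xi_{t-1})+\mu c(-1)^t\big)d_t .
$$
Every function $\psi$ on $\{\pm1\}$ is affine. So (6) implies that, in probability,
$$
\frac1T\sum_t\psi(\xi_{t-1})\to\sum_xp_x\psi(x),\qquad \frac1T\sum_t(-1)^t\psi(\xi_{t-1})\to0 .
$$
Apply this to the conditional variances of the $\Delta_t$. The cross term carries the factor $(-1)^t$ and disappears. Since $p_xr_x=r_1r_2/s$ for both $x$, we obtain
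$$
\Sigma_T:=\frac1T\sum_t\mathbb E_{t-1}\Delta_t^2\ \longrightarrow\ \Sigma:=\frac{4r_1r_2}s\sum_xq_x\big(\lambda^2g(x)^2+\mu^2c^2\big)
$$
in probability. The coefficient of $\mu^2$ is $v_2>0$. The coefficient of $\lambda^2$ is
$$
\frac{4r_1r_2}{s^3}\Big(q_1(\gamma+2r_2\eta)^2+q_2(\gamma-2r_1\eta)^2\Big).\tag{8}
$$
This equals $v_1$, because $q_1r_2-q_2r_1=q_1-q_2$. It is positive, because the two squares vanish together only if $\eta=\gamma=0$.

The $\Delta_t$ are bounded and conditionally centered. For large $T$, Taylor's formula gives
$$
\varphi_t:=\mathbb E_{t-1}\,\mathrm e^{i\Delta_t/\sqrt T}=\exp\Big(-\frac{\mathbb E_{t-1}\Delta_t^2}{2T}+O(T^{-3/2})\Big).
$$
By successive conditioning, and then bounded convergence,
$$
1=\mathbb E\prod_{t=1}^T\frac{\mathrm e^{i\Delta_t/\sqrt T}}{\varphi_t}
=\mathbb E\Big[\mathrm e^{i\sum_t\Delta_t/\sqrt T}\,\mathrm e^{\Sigma_T/2+O(T^{-1/2})}\Big]
=\mathrm e^{\Sigma/2}\,\mathbb E\,\mathrm e^{i(\lambda X_T+\mu Y_T)/\sqrt T}+o(1).
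$$
As $\Sigma=\lambda^2v_1+\mu^2v_2$, Lévy's continuity theorem shows that $(X_T,Y_T)/\sqrt T$ converges in law to $(Z_1,Z_2)$. Now (7) gives the claimed convergence. The limit is not Gaussian, since its third cumulant is that of $-|Z_2|$, which is nonzero. ∎

## 5. The pressure

For $a,b>0$ and $h,k\in\mathbb R$, let
$$
N=\begin{pmatrix}a\,\mathrm e^{h}&b\,\mathrm e^{k}\\ b\,\mathrm e^{-k}&a\,\mathrm e^{-h}\end{pmatrix},\qquad z=a^2\sinh^2h+b^2\sinh^2k .
$$
The singular values of $N$ have product $|a^2-b^2|$ and sum of squares $2a^2+2b^2+4z$. They are therefore $\big|\sqrt{a^2+z}\pm\sqrt{b^2+z}\big|$, and the Euclidean operator norm satisfies
$$
f(h,k):=\log\|N\|=\log\big(\sqrt{a^2+z}+\sqrt{b^2+z}\big).\tag{9}
$$
In particular, $f$ is smooth and even in each variable. Write $x^+=\max(x,0)$.

**Lemma.** *If $h$ and $k$ are not both negative, then*
$$
G_T(h,k):=\log\sum_{\xi\in\{\pm1\}^{T+1}}a^{n_K}b^{n_S}\,\mathrm e^{h|V|+k|W|}=Tf(h^+,k^+)+O(\sqrt T).\tag{10}
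$$

*Proof.* First drop the absolute values. The weight of step $t$ is then an entry of $N$ for odd $t$, and of $N^\top$ for even $t$. So the sum is $\mathbf 1^\top NN^\top N\cdots\mathbf 1$, with $T$ matrix factors. This product has positive entries, and by the singular value decomposition its norm is $\|N\|^T$. The sum of its entries thus lies between $\|N\|^T$ and $2\|N\|^T$.

For $h,k\ge0$ we have $\mathrm e^{hV+kW}\le\mathrm e^{h|V|+k|W|}\le\sum_{\pm,\pm}\mathrm e^{\pm hV\pm kW}$. Since $f$ is even in each variable,
$$
0\le G_T(h,k)-Tf(h,k)\le\log8\qquad(h,k\ge0).\tag{11}
$$

Now let $k<0\le h$ and $0<\delta\le1$. The function $G_T(h,\cdot)$ is nondecreasing, and it is convex by Hölder's inequality. Also $f(h,\delta)-f(h,0)=O(\delta^2)$ by evenness. Comparing two chords and using (11), we get
$$
0\le\frac{G_T(h,0)-G_T(h,k)}{|k|}\le\frac{G_T(h,\delta)-G_T(h,0)}{\delta}\le\frac{\log8+O(T\delta^2)}{\delta}.\tag{12}
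$$
Take $\delta=T^{-1/2}$. Then $G_T(h,k)=G_T(h,0)+O(\sqrt T)$, and (11) gives (10). The case $h<0\le k$ is the same with the variables exchanged. ∎

**Proof of (iv).** Take $a=q^{1-\alpha}r^\alpha$ and $b=r^{1-\alpha}q^\alpha$. By (1) and (2),
$$
\log\mathbb E\,\mathrm e^{-\alpha\sigma_T}=\log\sum_\omega P(\omega)^{1-\alpha}\widehat P(\omega)^\alpha=G_T\big(\gamma(1-\alpha),\gamma\alpha\big)+O(1).
$$
The two arguments add up to $\gamma>0$, so the Lemma applies. Let $N_\alpha$ be the matrix $N$ with these $a,b$ and with $h=\gamma(1-\alpha)^+$, $k=\gamma\alpha^+$. Then, for every real $\alpha$,
$$
\begin{gathered}
e(\alpha)=\log\|N_\alpha\|=\log\big(\sqrt{a^2+z}+\sqrt{b^2+z}\big),\\
z=a^2\sinh^2\!\big(\gamma(1-\alpha)^+\big)+b^2\sinh^2(\gamma\alpha^+).
\end{gathered}\tag{13}
$$

*Regularity.* The function $x\mapsto\sinh^2(x^+)$ is $C^1$ and is analytic off $0$. At $0$ its second derivative jumps by $2$. So $e$ is $C^1$ on $\mathbb R$ and analytic off $\{0,1\}$, and $z''$ jumps by $2r_1r_2\gamma^2$ at $\alpha=0$.

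At $\alpha=0$ we have $a=q$, $b=r$ and $z=(q_1-q_2)^2/4=(r_1-r_2)^2/4$. There the partial derivative in $z$ of the logarithm in (13) is
$$
\frac1{2\sqrt{(a^2+z)(b^2+z)}}=\frac2{(q_1+q_2)s}.
$$
By the chain rule, the jump of $e''$ at $0$ is this number times $2r_1r_2\gamma^2$, which is $v_2$. The statement at $1$ follows because (13) gives $e(1-\alpha)=e(\alpha)$.

*Strict convexity.* Let $\alpha_0\ne\alpha_1$ lie in the same one of the intervals $(-\infty,0]$, $[0,1]$, $[1,\infty)$, and let $\alpha$ be their midpoint. Each entry of $N_\alpha$ is the geometric mean of the corresponding entries of $N_{\alpha_0}$ and $N_{\alpha_1}$. These two matrices are not proportional, since they have different values of $(h,k)$.

Since $N_\alpha$ has positive entries, there are unit vectors $x,y$ with positive entries such that $\|N_\alpha\|=x^\top N_\alpha y$. The strict Cauchy–Schwarz inequality gives
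$$
\|N_\alpha\|^2<(x^\top N_{\alpha_0}y)(x^\top N_{\alpha_1}y)\le\|N_{\alpha_0}\|\,\|N_{\alpha_1}\| .
$$
So $e$ is strictly convex on each of the three intervals. Being $C^1$, it is strictly convex on $\mathbb R$. ∎

**Positivity in (iii).** Since $P$ and $\widehat P$ are probabilities, $e(0)=e(1)=0$. Strict convexity gives $e(\frac12)<0$, and Jensen's inequality gives $e(\frac12)\ge-\frac12\mathrm{ep}$. Hence $\mathrm{ep}>0$. ∎

## 6. Linear response: proof of (vi)

We no longer assume $q_1>q_2$. We use only (1), (2) and (6), which hold for all parameters. The quantities $\eta,\gamma,\beta,u,m$ are smooth functions of $\varepsilon$ that vanish at $0$. Their definitions give
$$
\nabla\eta(0)=-2\,\mathbf 1,\qquad\nabla u(0)=-\mathbf 1,\qquad\nabla\gamma(0)=\nabla m(0)=(-1,1)^\top .
$$
Differentiating the logarithm of the ratio of (1) and (2), we get
$$
\nabla\sigma_T=U\nabla\eta+\tanh(\gamma V+\beta B)\,(V\nabla\gamma+B\nabla\beta)-\tanh(\gamma W+\beta B')\,(W\nabla\gamma+B'\nabla\beta).\tag{14}
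$$

*Equilibrium.* At $\varepsilon=0$, formula (14) gives $J_T^0=-2U\mathbf 1$. Under $P^0$, the variable $U$ is a sum of $T$ independent fair signs. So $J_T^0$ is centered and $D_T=4\,\mathbf 1\mathbf 1^\top$. The Gaussian limit, with the same covariance, is the de Moivre–Laplace theorem.

*Finite time.* We use the usual symmetry argument. Since $\sigma_T^0=0$, we have $\sigma_T^\varepsilon=\varepsilon\cdot J_T^\varepsilon$. Since $\sigma_T\circ\Theta=-\sigma_T$, we have $J_T^\varepsilon\circ\Theta=-J_T^\varepsilon$. Hence, for fixed $T$ and $\varepsilon\to0$,
$$
2\,\mathbb E^\varepsilon J_T^\varepsilon=\sum_\omega\big(P^\varepsilon-\widehat P^\varepsilon\big)(\omega)\,J_T^\varepsilon(\omega)
=\mathbb E^\varepsilon\big[(1-\mathrm e^{-\varepsilon\cdot J_T^\varepsilon})J_T^\varepsilon\big]=TD_T\,\varepsilon+o(|\varepsilon|).
$$
Thus $L_T=\frac12D_T$.

*Infinite time.* Fix $\varepsilon$ and $\lambda\in(0,1]$. Run the chain with parameter $\varepsilon$, and evaluate (14) at $\lambda\varepsilon$. By (6),
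$$
(U,V,W)/T\to\big(u(\varepsilon),m(\varepsilon),0\big)\quad\text{in probability}.
$$
If $\varepsilon_1\ne\varepsilon_2$, then $m(\varepsilon)$ and $\gamma(\lambda\varepsilon)$ both have the sign of $\varepsilon_2-\varepsilon_1$, so the first $\tanh$ in (14) tends to $1$ in probability. If $\varepsilon_1=\varepsilon_2$, then $V/T\to m(\varepsilon)=0$. In both cases,
$$
\frac1T(\nabla\sigma_T)^{\lambda\varepsilon}\to u(\varepsilon)\nabla\eta(\lambda\varepsilon)+m(\varepsilon)\nabla\gamma(\lambda\varepsilon)\quad\text{in probability}.
$$
By (14), the left side is bounded uniformly in $T$, $\lambda$ and the path. Bounded convergence gives
$$
\bar J(\varepsilon)=u(\varepsilon)\int_0^1\nabla\eta(\lambda\varepsilon)\,d\lambda+m(\varepsilon)\int_0^1\nabla\gamma(\lambda\varepsilon)\,d\lambda .\tag{15}
$$
This is smooth in $\varepsilon$. Since $u(0)=m(0)=0$,
$$
L_\infty=\nabla\eta(0)\nabla u(0)^\top+\nabla\gamma(0)\nabla m(0)^\top
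=\begin{pmatrix}2&2\\2&2\end{pmatrix}+\begin{pmatrix}1&-1\\-1&1\end{pmatrix}
=\begin{pmatrix}3&1\\1&3\end{pmatrix}.
$$
This completes the proof of the Theorem. ∎
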